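\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the Besov bound for the Kuramoto-Sivashinsky equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the estimate of Goldman, Josien and Otto
\cite{GJO} for $L$-periodic solutions of the Kuramoto-Sivashinsky equation,
with a constant in place of their factor $\ln^{1/2+}(L)$. It simplifies a
recent argument of Ingimarson, Kukavica and Xu \cite{IKX}, in which this
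improvement is implicit: we obtain their key inequality by multiplying a single
polynomial identity by a sign. A separate last section contains a second proof,
based on a different idea, which also bounds $u_x$ in $L^{5/2}$ and $u_{xxx}$
in $L^{5/3}$ uniformly in $L$.
\end{abstract}

\section{Introduction}

\subsection{The Kuramoto-Sivashinsky equation}
This paper is about $L$-periodic solutions of
\begin{equation}\label{KS}\tag{K-S}
u_t+uu_x+u_{xx}+u_{xxxx}=0,
\end{equation}
a model for flame fronts and falling liquid films. The linear terms amplify the
wave numbers $|\xi|<1$ and damp the higher ones. The Burgers term is invisible
in the energy balance, but it stops the growth by carrying energy to short
wavelengths. For large $L$ the dynamics is chaotic, and the space-time averages
of $u^2$, $u_x^2,\dots$ are expected to be bounded independently of $L$.

\subsection{Known bounds}
The background flow method of Nicolaenko, Scheurer and Temam \cite{NST},
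refined in \cite{CEES,Goodman,BG}, bounds the root mean square of a solution
with zero average by $O(L)$ at large times. Giacomelli and Otto \cite{GO}
reached $o(L)$. Otto \cite{Otto} then obtained bounds of order $\ln^{5/3+}(L)$
for time averages of derivatives of order between $1/3$ and $2$. The main
theorem of \cite{GJO} sharpens this to
\begin{equation}\label{old}
\|u\|_{\B^{1/3}_{3,\infty}}+\|u\|_{\B^2_{2,2}}\le c_\kappa\ln^\kappa(L)
\qquad\text{for all }\kappa>1/2,\ L>2
\end{equation}
(the norms are recalled in the appendix). Its proof combines a modified
K\'arm\'an-Howarth-Monin identity, a higher regularity estimate imported from
\cite{Otto}, a chain of interpolations, and a comparison of two Besov norms
which costs the logarithm.

Recently, Ingimarson, Kukavica and Xu \cite{IKX} proved that
$\|u(t)\|_{L^2(0,L)}\le cL^{5/6}$ for $t\ge L^{2/3}$. They do not state a bound
on increments. On the way, however, they bound the averages of $u_{xx}^2$ and
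$s|\partial_xe^{s\partial_x^2}u|^3$ uniformly in $s$ and $L$. By the heat
kernel description of Besov spaces, this gives \eqref{old} without the
logarithm. It is the simplest earlier route to \eqref{old} that we know.

\subsection{Main result}
We prove \eqref{old} in this stronger form.

\begin{theorem}\label{intro}
There is a universal constant $c$ such that, for every $L>0$, every smooth
$L$-periodic solution of \eqref{KS} satisfies
\[
\limsup_{T\to\infty}\ \sup_{h>0}\ \frac1{LT}\int_0^T\!\!\int_0^L
\left(\frac{|u(t,x+h)-u(t,x)|^3}{h}+u_{xx}^2\right)dx\,dt\le c.
\]
\end{theorem}

Our main proof is a simplification of the method of \cite{IKX} rather than a
new method. From that paper come the heat extension $U=e^{s\partial_x^2}u$, the
multiplier $|U_x|$, the use of the local variance, and the remark that
$\partial_x^4U=\partial_s^2U$. Proposition \ref{cubic} is essentially their key
inequality. The argument is shortened in three places.
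\begin{itemize}
\item To treat the Burgers term, \cite{IKX} regularizes the multiplier,
differentiates it twice, removes a term without sign by means of an auxiliary
identity, and passes to the limit. We use instead the polynomial identity
\eqref{identity}, which includes the linear terms, and observe that its flux
has a sign at the zeros of $U_x$. This is the one-dimensional form of Kato's
inequality. Nothing needs to be regularized.
\item The lower bound on the variance, derived in \cite{IKX} from Duhamel's
formula, takes one application of the Cauchy-Schwarz inequality, as in the
classical Cram\'er-Rao bound.
\item The estimate closes at the single scale $s=1/4$, with no corrected energy
and no supremum over scales.
\end{itemize}

Section \ref{sec:main} states a finite-time version of the theorem and its
ingredients, and Sections \ref{sec:thm} and \ref{sec:prop} complete the proof.
No result of \cite{GJO,IKX,Otto} is assumed. Section \ref{sec:second}, which
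can be skipped, gives a second proof that does not use the ideas of \cite{IKX}.
It is longer than the first, but it yields two endpoint estimates which appear
to be new. The appendix translates the theorem into Besov norms.

\section*{General notations}
Solutions are smooth on $[0,\infty)\times\R$ and $L$-periodic in $x$. We write
$D^hu=u(\cdot+h)-u$ and, for a given $T>0$,
\[
\overline f=\frac1L\int_0^Lf\,dx,\qquad
\av f=\frac1T\int_0^T\overline f\,dt,\qquad
\|f\|_p=\av{|f|^p}^{1/p},\qquad e(t)=\overline{u(t,\cdot)^2}.
\]
The subscripts $t,x,s,h$ are partial derivatives, except on the kernels $G_s$
and $K_s$. We set $a_+=\max(a,0)$ and $\sgn0=0$. The letter $c$ stands for
universal constants.

\section{Main theorem and structure of the proof}\label{sec:main}

\subsection{Main theorem}
\begin{theorem}\label{main}
For all $L,T>0$ and every smooth $L$-periodic solution of \eqref{KS},
\[
\sup_{h>0}\frac{\av{|D^hu|^3}}{h}+\av{u_{xx}^2}
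\le c\left(1+\frac{e(0)}T\right).
\]
\end{theorem}

Letting $T\to\infty$ gives Theorem \ref{intro}. By \eqref{besov}, the latter
has the following consequence.

\begin{corollary}
Every smooth periodic solution of \eqref{KS} satisfies
$\|u\|_{\B^{1/3}_{3,\infty}}+\|u\|_{\B^2_{2,2}}\le c$. In particular,
\eqref{old} holds.
\end{corollary}

\subsection{Structure of the proof}
Everything is compared with one quadratic quantity $E$, which the energy
identity lets us write in two ways.

\begin{lemma}[Energy identity]
For every $T>0$,
\begin{equation}\label{energy}
E:=\av{u_x^2}+\frac{e(0)}{2T}=\av{u_{xx}^2}+\frac{e(T)}{2T}.
\end{equation}
\end{lemma}
\begin{proof}
Multiply \eqref{KS} by $u$, average, and integrate by parts.
\end{proof}

Let $G_s(y)=(4\pi s)^{-1/2}e^{-y^2/4s}$ be the heat kernel. The local mean,
slope and variance of $u$ are
\[
U=G_s*u,\qquad w=U_x,\qquad \tau=G_s*(u^2)-U^2.
\]
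They are smooth in $(t,s,x)$ up to $s=0$, where they equal $u$, $u_x$ and $0$.
We write $w(s)$ when the scale has to be specified. The main point is that $E$
controls a \emph{cubic} quantity.

\begin{proposition}[Cubic estimate]\label{cubic}
For every $s>0$, we have $s\av{|w(s)|^3}\le8E$.
\end{proposition}

At $s=1/4$ this gives $E\le cE^{2/3}+e(0)/T$, so that $E$ is bounded. At the
scales $s\le h^2$ it controls $D^hu$. The proposition is obtained by
multiplying the next identity by $\sgn w$, just as the modified
K\'arm\'an-Howarth-Monin identity of \cite{GJO} inserts a sign in the usual
one.

\begin{lemma}[Pointwise identity]\label{lem:identity}
With $J=\frac12Uw^2+\frac14(w\tau_x-\tau w_x)$,
\begin{equation}\label{identity}
\partial_t\Big(\frac{w^2}2\Big)
+\partial_s\Big(w\Big(\frac\tau4+\frac w2+w_{xx}\Big)\Big)
+\partial_xJ=w_{xx}^2 .
\end{equation}
\end{lemma}

\section{Proof of Theorem \ref{main}}\label{sec:thm}

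\emph{Step 1: bound on $E$.} We use
$\xi^2\le\xi^2e^{-\xi^2/2}+\frac12\xi^4$ and Parseval's identity, then
H\"older's inequality and Proposition \ref{cubic}:
\[
\av{u_x^2}\le\av{w(1/4)^2}+\tfrac12\av{u_{xx}^2}\le(32E)^{2/3}+\tfrac12E.
\]
By \eqref{energy}, this means $E\le2(32E)^{2/3}+e(0)/T$. Young's inequality
gives
\[
\av{u_{xx}^2}\le E\le 2^{13}+3e(0)/T.
\]

\emph{Step 2: increments.} Since $\partial_sU=w_x=G_{s/2}'*w(s/2)$ and
$\int_\R|G_{s/2}'|\le s^{-1/2}$, Proposition \ref{cubic} yields
$\|\partial_sU\|_3\le cE^{1/3}s^{-5/6}$. Writing
$u=U|_{s=h^2}-\int_0^{h^2}\partial_sU\,ds$, we conclude that
\[
\|D^hu\|_3\le h\,\|w(h^2)\|_3+2\int_0^{h^2}\|\partial_sU\|_3\,ds
\le c\,(hE)^{1/3}.
\]
Together with Step 1, this proves the theorem.\qed

\section{Proof of Proposition \ref{cubic}}\label{sec:prop}

\begin{proof}[Proof of Lemma \ref{lem:identity}]
Both $U$ and $U^2+\tau$ solve the heat equation in $(s,x)$, so that
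$w_s=w_{xx}$ and $\tau_s=\tau_{xx}+2w^2$. Therefore
\begin{align*}
\tfrac14(w\tau)_s&=\tfrac12w^3+\tfrac14(w\tau_{xx}+\tau w_{xx}),\\
J_x&=\tfrac12w^3+\tfrac14(w\tau_{xx}-\tau w_{xx})+Uww_x,\\
\big(\tfrac12w^2+ww_{xx}\big)_s&=w(w_{xx}+w_{xxxx})+w_{xx}^2 .
\end{align*}
Adding up, the two sides of \eqref{identity} differ by $w$ times
\[
w_t+\tfrac12(U^2+\tau)_{xx}+w_{xx}+w_{xxxx}
=\partial_xG_s*(u_t+uu_x+u_{xx}+u_{xxxx})=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{cubic}]
\emph{Step 1: the variance dominates the slope.} We have
\[
w(x)=-\int_\R\frac y{2s}\big(u(x-y)-U(x)\big)G_s(y)\,dy,\qquad
\tau(x)=\int_\R\big(u(x-y)-U(x)\big)^2G_s(y)\,dy.
\]
Since $\int_\R y^2G_s\,dy=2s$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{variance}
\tau\ge2sw^2\ge0.
\end{equation}

\emph{Step 2: inserting the sign.} Fix $t$ and $s$. The function $w=U_x$
vanishes somewhere, so over one period $\{w\ne0\}$ is a countable disjoint
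union of intervals $(a,b)$ with $w(a)=w(b)=0$. At these endpoints
$J=-\frac14\tau w_x$. If $\sigma$ is the sign of $w$ on $(a,b)$, then
$\sigma w_x(a)\ge0\ge\sigma w_x(b)$, and hence
\[
\int_a^b\sgn(w)J_x\,dx=\tfrac14\big(\tau|w_x|\big)(a)
+\tfrac14\big(\tau|w_x|\big)(b)\ge0.
\]
Now multiply \eqref{identity} by $\sgn w$, average in $(t,x)$ and integrate
over $0<s<S$. We have just seen that the term containing $J$ can be dropped.
The other two terms on the left remain derivatives: for smooth $f$, the
function $|w|f$ is locally Lipschitz, with gradient $\sgn(w)\nabla(wf)$ almost
everywhere. Thus
\begin{equation}\label{integrated}
\left[\av{|w|\Big(\frac\tau4+\frac w2+w_{xx}\Big)}\right]_{s=0}^{s=S}
\le\int_0^S\left(\av{w_{xx}^2}
+\frac{\overline{w^2}|_{t=0}+\overline{w^2}|_{t=T}}{2T}\right)ds.
\end{equation}

\emph{Step 3: the quadratic terms.} For periodic $f$, the heat flow satisfies
\[
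\overline{(G_S*f)^2}+2\int_0^S\overline{(G_s*f_x)^2}\,ds=\overline{f^2}.
\]
Taking $f=u_{xx}$ and $f=u$, we see that the right-hand side of
\eqref{integrated} is at most
$\frac12\av{u_{xx}^2}+\frac{e(0)+e(T)}{4T}\le E$. Taking $f=u_x$ and
$f=u_{xx}$, we get for every $s\ge0$
\[
\left|\av{|w|\Big(\frac w2+w_{xx}\Big)}\right|
=\left|\av{\sgn(w)\Big(\frac{w^2}2-w_x^2\Big)}\right|
\le\tfrac12\av{u_x^2}+\av{u_{xx}^2}\le\tfrac32E.
\]
As $\tau$ vanishes at $s=0$, \eqref{integrated} reduces to
$\frac14\av{\tau|w|}\le4E$ at $s=S$. By \eqref{variance},
$S\av{|w(S)|^3}\le8E$.
\end{proof}

\section{A second proof of Theorem \ref{intro}}\label{sec:second}

The identity of \cite{GJO} proves Theorem \ref{intro} at once if $u_x$ and
$u_{xxx}$ are bounded in dual Lebesgue spaces. The natural exponents are $5/2$
and $5/3$. They appear in \cite[Section 2.2]{GJO} as a borderline case out of
reach of that paper. We obtain them directly, using nothing from the previous
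sections except \eqref{energy}.

\begin{proposition}[Endpoint estimates]\label{endpoint}
With $A=1+e(0)+\overline{|u_x|^{3/2}}\big|_{t=0}$,
\[
\av{|u_x|^{5/2}}+\av{|u_{xxx}|^{5/3}}\le c\,(1+A/T).
\]
\end{proposition}

Set $p=u_x$. For Burgers equation one has
$\frac d{dt}\int(p-\lambda)_+=-\lambda\int_{\{p>\lambda\}}p$. The idea is to
use this decay after smoothing $p$ on the length $\lambda^{-1/4}$, which depends
on the level $\lambda$. The tools are classical: renormalization and
commutators as in \cite{DL}, smoothing by a fourth-order semigroup as in
\cite{OW}, and maximal functions at the scaling of the dissipation as in
\cite{Vasseur}.

Let $Mf(x)$ be the supremum of the averages of $|f|$ over intervals containing
$x$. We use the Hardy-Littlewood theorem \cite[Chapter I]{Stein} in its
periodic form: $\overline{(Mf)^q}\le c_q\overline{|f|^q}$ for $1<q<\infty$. By
scaling, $c_q$ does not depend on $L$.

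\begin{proof}
\emph{Step 1: smoothing.} For $0<s\le1$, let $K_s$ have Fourier transform
$e^{s(\xi^2-\xi^4)}$. For $k\in\{0,2\}$, put $z=K_s^{(k)}*p$. Since
$z_s=-z_{xx}-z_{xxxx}$, equation \eqref{KS} gives
\[
z_t+(uz)_x=z_s+R,\qquad
R=\partial_x\int_\R K_s^{(k)}(y)\big(u(x)-u(x-y)\big)p(x-y)\,dy.
\]
For continuous, piecewise affine $F$, with $F'=0$ at the corners, it follows
that almost everywhere
\begin{equation}\label{renorm}
F(z)_t+(uF(z))_x+p\,\big(zF'(z)-F(z)\big)=F'(z)(z_s+R).
\end{equation}

The rescaled kernels $s^{1/4}K_s(s^{1/4}\cdot)$ have Fourier transforms
$e^{\sqrt s\xi^2-\xi^4}$, so they are bounded in the Schwartz class. Splitting
$\R$ into dyadic shells, we get
\[
\int_\R|y|^j|K_s^{(n)}(y)|\,|f(x-y)|\,dy\le c\,s^{(j-n)/4}Mf(x)
\qquad(0\le j\le1,\ 0\le n\le3).
\]
Moreover $\int K_s=1$ and $|f(x)-f(x-y)|\le|y|\,M(f_x)(x)$. Let $W=c_0Mp$ and
$V=c_0M(p_x)$, with $c_0$ a large universal constant. Then $|p|\le W$ and
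\begin{align}
k=0:&\quad |z|\le W,\quad |z-p|+s|z_s|\le s^{1/4}V,\quad
|R|\le s^{1/4}WV,\label{k0}\\
k=2:&\quad |z|\le s^{-1/2}W,\quad |R|\le s^{-1/2}W^2.\label{k2}
\end{align}
For \eqref{k0}, write $z_s=-(K_s'+K_s''')*p_x$ and differentiate under the
integral defining $R$. For \eqref{k2}, write
$R=pz+\int K_s'''(y)(u(x)-u(x-y))p(x-y)\,dy$.

\medskip
\emph{Step 2: the first derivative.} Take $k=0$, $\lambda\ge1$, $s=1/\lambda$
and $F(z)=\sgn(z)(|z|-\lambda)_+$. Then
$zF'-F=\lambda\sgn(z)\one_{|z|>\lambda}$, and
\[
(|p|-\lambda)_+\le p\,\sgn(z)\one_{|z|>\lambda}+2|z-p|.
\]
Where $W\le\lambda$, both $|z|$ and $|p|$ are at most $\lambda$. Hence
\eqref{renorm} and \eqref{k0} give
\[
F(z)_t+(uF(z))_x+\lambda(|p|-\lambda)_+\le3\lambda^{-1/4}WV\one_{W>\lambda}.
\]
We average, use $|F(z)|\le(W-\lambda)_+$ at $t=0$ and $t=T$, and integrate
against $\lambda^{-1/2}d\lambda$ over $(1,\infty)$:
\[
\tfrac4{15}\av{|p|^{5/2}}\le\av{|p|}+12\av{W^{5/4}V}
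+\frac4{3T}\Big(\overline{W^{3/2}}\big|_{t=0}
+\overline{W^{3/2}}\big|_{t=T}\Big).
\]
The maximal theorem and \eqref{energy} show that
$\av{W^{5/4}V}\le c\av{|p|^{5/2}}^{1/2}E^{1/2}$ and
$E\le\av{|p|^{5/2}}^{4/5}+A/T$. By Young's and H\"older's inequalities,
$X(T)=\int_0^T\overline{|p|^{5/2}}\,dt$ therefore satisfies
\[
X\le c_1\big(T+A+(X')^{3/5}\big)\qquad\text{for all }T>0,
\]
with $c_1$ universal. Thus $Y=X-c_1(T+A)$ obeys $Y'\ge(Y_+/c_1)^{5/3}-c_1$. If
$Y$ ever exceeded $c_1^{8/5}$, it would blow up in finite time, which is
impossible for a smooth solution. So $X\le c(T+A)$.

\medskip
\emph{Step 3: the third derivative.} Take $k=2$, $\lambda\ge1$ and
$F(z)=(|z|-\lambda^{3/2})_+$. Let $g=s^{-1/2}\one_{s<W^2/\lambda^3}$. By
\eqref{renorm} and \eqref{k2},
\[
F(z)_t+(uF(z))_x-F(z)_s\le2gW^2,\qquad 0\le F(z)\le gW.
\]
We average and integrate over $0<s<1/\lambda$. At $s=0$ we have $z=u_{xxx}$,
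and at $s=1/\lambda$ we have $F(z)\le\lambda^{1/2}(W-\lambda)_+$. With
$m=\int_0^{1/\lambda}g\,ds=2\lambda^{-3/2}\min(\lambda,W)$, we find
\[
\av{(|u_{xxx}|-\lambda^{3/2})_+}\le\av{\lambda^{1/2}(W-\lambda)_++2mW^2}
+\frac1T\,\overline{mW}\big|_{t=0}.
\]
Since $\int_0^\infty m\,d\lambda=8W^{1/2}$, integration over $\lambda\ge1$
gives
\[
\tfrac35\av{|u_{xxx}|^{5/3}}\le\av{|u_{xxx}|}+17\av{W^{5/2}}
+\frac8T\,\overline{W^{3/2}}\big|_{t=0}.
\]
Young's inequality, the maximal theorem and Step 2 finish the proof.
\end{proof}

\begin{proof}[Second proof of Theorem \ref{intro}]
Proposition \ref{endpoint} and \eqref{energy} give
$\av{u_{xx}^2}\le E\le c(1+A/T)$. For the increments, we rederive the identity
of \cite{GJO}. The function $v=D^hu$ satisfies
\[
v_t+vv_h+uv_x+v_{xx}+v_{xxxx}=0,\qquad u_x=v_h-v_x.
\]
Multiply the first equation by $|v|$ and average. The second equation shows
that $\av{u|v|v_x}=-\frac12\av{u_x|v|v}=-\frac16\partial_h\av{|v|^3}$. Hence
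\begin{align*}
\tfrac16\partial_h\av{|v|^3}
&=\av{\sgn(v)\,v_x(v_x+v_{xxx})}
-\frac1{2T}\Big[\,\overline{|v|v}\,\Big]_{t=0}^{t=T}\\
&\le12E+4\|u_x\|_{5/2}\|u_{xxx}\|_{5/3}\le c\,(1+A/T).
\end{align*}
Integrate from $h=0$, where $v=0$, and let $T\to\infty$.
\end{proof}

\appendix
\section{Besov spaces}
Let $\phi_k=2^k\phi_0(2^k\cdot)$, $k\in\mathbb Z$, be a Littlewood-Paley
family, where $\phi_0$ is a Schwartz function whose Fourier transform is
supported in $\{1/2\le|\xi|\le2\}$. The norms in \eqref{old} are
\[
\|u\|_{\B^{1/3}_{3,\infty}}=\limsup_{T\to\infty}\,
\sup_k2^{k/3}\|\phi_k*u\|_3,\qquad
\|u\|_{\B^2_{2,2}}^2=\limsup_{T\to\infty}\sum_k2^{4k}\|\phi_k*u\|_2^2 .
\]
With constants depending only on $\phi_0$,
\begin{equation}\label{besov}
\sup_k2^{k/3}\|\phi_k*u\|_3\le c\sup_{h>0}\frac{\|D^hu\|_3}{h^{1/3}},\qquad
\sum_k2^{4k}\|\phi_k*u\|_2^2\le c\av{u_{xx}^2}.
\end{equation}
Indeed, $\int\phi_k=0$ gives $\phi_k*u=\int\phi_k(y)D^{-y}u\,dy$, so the first
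bound follows from Minkowski's inequality and
$\int|y|^{1/3}|\phi_k|\,dy=c\,2^{-k/3}$. The second follows from Parseval's
identity.

\end{document}
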